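# Optimal Width of Uniform Sequential Circuits for Time Evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uniform sequential circuits represent infinite translation-invariant chains with finitely many qubits. Astrakhantsev, Lin, Pollmann and Smith found numerically that they describe Ising quenches with a number of parameters polynomial in the time $t$. In this work, we prove such a scaling for every nearest-neighbor qubit chain and determine the optimal width of the circuit. An error $\epsilon$ per site can always be reached with a unit cell on $O(t+\sqrt{\log(1/\epsilon)})$ qubits, even under arbitrary driving, and some chains require this many. For time-independent Hamiltonians, $t\,\mathrm{polylog}(t/\epsilon)$ gates per cell and $t^2\,\mathrm{polylog}(t/\epsilon)$ gates for the environments suffice at width $O(t+\log(1/\epsilon))$. We also show that the propagator of any nearest-neighbor chain of $n$ qubits has a matrix-product approximation of bond dimension $\exp O(t+\sqrt{\log(n/\epsilon)})$. This removes all logarithmic corrections from the best static bound, and lowers the accuracy exponent for driven chains from $2/3$ to the optimal $1/2$.

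## I. Introduction

Entanglement typically grows linearly after a quench, so a matrix-product state (MPS) needs exponentially many parameters to follow the dynamics. A quantum computer can instead hold the bond of the MPS in a register and emit the chain site by site [1]. Repeating one unitary gives a uniform sequential circuit (USC), which works directly in the thermodynamic limit [2].

Astrakhantsev, Lin, Pollmann and Smith [3] built this unitary from $M_U$ layers of two-qubit gates on $N_q$ qubits. For Ising quenches at a fixed error per site, they observed that $N_q$ and the parameter count grow linearly with $t$. They also observed that $M_E=N_q$ layers reproduce the fixed points of the transfer matrix, and left open whether this persists for wider circuits.

Rigorous results mostly concern circuits and MPS without single-site translation invariance. Write $L=\log(1/\epsilon)$. Light-cone constructions [4–6] lead to bonds of $O(t+L)$ qubits at best. Kuwahara, Alhambra and Anshu [7] bounded the logarithm of the rank across a cut by $\tilde O(t+\sqrt{tL})$, where the tilde hides logarithmic factors. The best bounds known to us are those of Mackay, Kim, Vu and Kuwahara [8]:
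$$\tilde O(t+\sqrt L)\ \ \text{(static)},\qquad \tilde O(t+\sqrt{tL}+L^{2/3})\ \ \text{(driven)}.$$
They match both powers of $L$ with examples that have exponentially decaying interactions, and leave the mixed term unresolved. Rank bounds also do not directly give a USC. The standard conversion to a translation-invariant state averages over translates of a blocked chain, which costs a factor $1/\epsilon$ in bond dimension [9,10] and hence order $L$ qubits.

In this work, we show that the worst-case width of a USC for nearest-neighbor chains is $\Theta(t+\sqrt L)$. For these chains there are thus no logarithmic corrections, no mixed term and no exponent $2/3$. The upper bound rests on two new steps: independent sampling of the Dyson series on several bonds, and a proof that truncating a uniform MPS leaves its transfer matrix gapped. We also establish the scalings observed in Ref. [3], up to polylogarithmic factors, for all static chains and all times.

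Section II sets up the ansatz and four lemmas. Section III derives the results, and Section IV discusses their limits. The longer proofs are in the appendices.

## II. Methodology

We first fix the ansatz and the measure of accuracy. We then build a wide circuit from the light cone and give the tools that compress it. Throughout, $t\ge1$ and $0<\epsilon\le1/2$. The letters $C,c$ denote positive absolute constants that may change from line to line.

### A. The ansatz and its accuracy

Let $H(s)=\sum_jh_{j,j+1}(s)$ be a translation-invariant qubit Hamiltonian, piecewise continuous in $s$, with $\|h_{j,j+1}(s)\|\le1$. We call it *static* if it does not depend on $s$. Up to the unit of time, this includes the Ising models of Ref. [3]. Let $U$ be the evolution to time $t$, and let $\omega_t$ be the state it produces from $|\ldots00\ldots\rangle$. Expressions containing $U$ are limits over finite chains.

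A USC of width $N_q=b+1$ applies one unitary $U_{\rm R}$, the *cell*, along the chain from left to right. The cell takes a bond register of $b$ qubits and a fresh $|0\rangle$, emits one site, and passes the register on. It defines an isometry and a channel,
$$W=\sum_{i=0,1}|i\rangle\otimes K_i,\qquad \mathcal E(\sigma)=\sum_iK_i\sigma K_i^\dagger .$$
A stationary state $\rho$ of $\mathcal E$ fixes a uniform MPS $\omega$ of bond dimension $2^b$. In our constructions $\rho$ is unique.

The USC is *layered* if the cell consists of $M_U$ staircases of nearest-neighbor gates. Any nearest-neighbor circuit of depth $D$ fits into $D$ staircases.

*Transfer matrix.* As in Ref. [3], we pair $U_{\rm R}$ with a cell $U_{\rm L}$ that runs from right to left. On $2b+1$ qubits, let $U_{\rm L}$ act on the first $b+1$ and $U_{\rm R}$ on the last $b+1$. The transfer matrix is the contraction
$$T=\langle0|_{\rm last}\,U_{\rm R}^\dagger U_{\rm L}\,|0\rangle_{\rm first}.$$
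Its leading eigenvalue is $\lambda$, and its normalized leading eigenvectors $|l\rangle,|r\rangle$ are the *environments*. A one-site observable is evaluated as
$$\frac{\langle l,0|U_{\rm R}^\dagger OU_{\rm L}|0,r\rangle}{\lambda\langle l|r\rangle}.\tag{1}$$
We call the pair *well conditioned* if the following hold:

- $\lambda$ is simple, and all other eigenvalues have modulus at most $|\lambda|\,(1-c/(t+L)^2)$.
- $|\lambda\langle l|r\rangle|\ge1-\epsilon$.
- Expression (1) is within $\epsilon\|O\|$ of $\omega_t(O)$.

*Fidelity per site.* Ref. [3] measures the squared overlap per site with a reference MPS. We compare with the exact state, using a subsystem echo (cf. Ref. [11]):
$$\mathcal F_n=\omega\big(U\,|0\rangle\langle0|_{[1,n]}\,U^\dagger\big).$$
This is the probability that undoing the evolution returns $n$ consecutive sites to $|0\rangle$. A USC is **$\epsilon$-accurate** if $\mathcal F_n\ge(1-\epsilon)^n$ for every $n\ge1$.

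Accuracy also controls local observables. If $\|O\|\le1$ and $O$ acts on $n$ consecutive sites, then
$$|\omega(O)-\omega_t(O)|\le C\sqrt{\epsilon(n+t+L)}.\tag{2}$$
Indeed, by the Lieb–Robinson bound (A1), $U^\dagger OU$ is within $\epsilon$ of an operator on $n'=n+O(t+L)$ sites, and $\mathcal F_{n'}\ge1-n'\epsilon$.

### B. Translation-invariant light-cone circuit

We apply the patching identity of Refs. [4,5] one site at a time, which preserves translation invariance. Let $v\ge1$ be the velocity in Appendix A, and fix a precision parameter $\Lambda\ge2$. Divide $[0,t]$ into $S=\lceil t/\Lambda\rceil$ equal slices and put
$$\ell=\lceil(v+1)\Lambda\rceil+2,\qquad b_k=(S-k+1)\ell,\qquad b=b_1=O(t+\Lambda).$$
Let $U_I^{(k)}$ be the evolution during slice $k$ under the terms inside an interval $I$. For $y\ge x-1$, define
$$\Delta_{x,y}=U^{(S)}_{[x-b_S,\,y+b_S]}\cdots U^{(1)}_{[x-b_1,\,y+b_1]}.$$
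This is the evolution of a chain whose two ends recede with time. The cell on sites $[y+1,y+1+b]$ is
$$U_{\rm R}=\prod_{k=1}^SV^{(k)},\qquad V^{(k)}=U^{(k)}_{[y+2+b_{k+1},\,y+1+b_k]}\,U^{(k)\dagger}_{[y+2+b_{k+1},\,y+b_k]}.\tag{3}$$
Its factors act on disjoint blocks of $\ell$ qubits. The cell $U_{\rm L}$ uses the mirrored intervals.

The candidate environment is $|\Delta\rangle=\Delta_{1,0}|0\rangle$, a state of exactly $2b$ qubits. It is the analogue of the triangular fixed points of brickwork circuits [12]. Let $\rho_\Delta$ be its marginal on the right $b$ qubits.

**Lemma 1.** *Put $m=4b$ and $\gamma=CbSe^{-\Lambda}$. The following statements hold, also if each $V^{(k)}$ is replaced by a unitary on the same block within $e^{-\Lambda}$ of it.*

*(a) $\|\mathcal E^m(\sigma)-\rho_\Delta\|_1\le\gamma$ for every state $\sigma$.*

*(b) For every initial bond state, the marginal on the emitted sites $m+1,\dots,m+n$ is within $(1+n/m)\gamma$ of that of $\omega_t$ in trace norm.*

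*(c) $\|T^m-|\Delta\rangle\langle\Delta|\|\le\gamma$ and $\|T|\Delta\rangle-|\Delta\rangle\|\le\gamma$. Moreover, $\langle\Delta,0|U_{\rm R}^\dagger OU_{\rm L}|0,\Delta\rangle$ is within $\gamma\|O\|$ of $\omega_t(O)$.*

The proof is in Appendix A.

### C. Sampling on several bonds

The next lemma shows that most of this bond register is unnecessary at high precision. The use of many neighboring cuts comes from area-law proofs [13] and also underlies Refs. [7,8]. Approximation by sampling is Maurey's empirical method [14], and on one cut it gives a polynomial tail like that of Ref. [15]. Our observation is that the errors of independent samples on different bonds multiply.

**Lemma 2.** *Evolve a product state of a finite chain of $d$-level sites for time $t$. Let the Hamiltonian have nearest-neighbor terms $h_j(s)=\sum_ac_{ja}(s)P_a\otimes P'_a$, with $P_a,P_a'$ unitary and $\sum_a|c_{ja}(s)|\le J$. It need not be uniform or static. For every cut and every integer $w\ge1$, the evolved state is within squared distance $2^{-w^2}$ of a vector of Schmidt rank at most*
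$$2e^{2Jt}(2d)^w .$$

*Proof.* If fewer than $w$ sites lie to the right of the cut, the rank is below $d^w$. Otherwise, label the cut and the following bonds $1,\dots,w$. Expand the evolution in a Dyson series in these $w$ terms, keeping all other terms exact.

A *history* $\xi_j$ of bond $j$ lists insertion times $s_1<\dots<s_k$ and labels $a_1,\dots,a_k$, with $k\ge0$. Give it the measure $d\mu_j=\prod_i|c_{ja_i}(s_i)|\,ds_i$, whose total mass is $Z_j\le e^{Jt}$. The evolved state is
$$\psi=\int\Phi\,d\mu_1\cdots d\mu_w,\qquad \Phi=\phi_0(\xi_1)\otimes\phi_1(\xi_1,\xi_2)\otimes\cdots\otimes\phi_w(\xi_w).$$
Each $\phi_j$ is a unit vector, because its segment of the chain undergoes only unitary evolution, unitary insertions and phases.

Independently for each bond, draw $R$ independent histories from $\mu_j/Z_j$. Let $\hat\mu_j$ put mass $Z_j/R$ on each, and set $\nu_j=\mu_j-\hat\mu_j$. Telescoping gives the identity of product measures
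$$\mu_1\cdots\mu_w=\sum_{j=1}^w\nu_1\cdots\nu_{j-1}\,\hat\mu_j\,\mu_{j+1}\cdots\mu_w+\nu_1\cdots\nu_w.\tag{4}$$
In term $j$, each sampled value of $\xi_j$ contributes a product vector across bond $j$. That term therefore has rank at most $Rd^{j-1}$ across bond 1. The sum over $j$ has rank at most $Rd^w$.

It remains to bound the last term. For a vector-valued function $f$ independent of the samples on bond $j$, the variance of a sample mean gives
$$\mathbb E\Big\|\int f\,d\nu_j\Big\|^2\le\frac{Z_j^2}{R}\int\|f\|^2\,\frac{d\mu_j}{Z_j}.$$
Applying this to one bond after another yields
$$\mathbb E\Big\|\int\Phi\,d\nu_1\cdots d\nu_w\Big\|^2\le(e^{2Jt}/R)^w.$$
Take $R=\lceil2^we^{2Jt}\rceil$ and a choice of samples no worse than the mean. ∎

For qubits, the Pauli expansion gives $J=4$. A discarded Schmidt weight $\delta\le1/2$ thus needs rank at most $\exp\big(8t+C\sqrt{\log(1/\delta)}\big)$.

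### D. Truncating a uniform circuit

Projecting every bond onto its leading Schmidt vectors is standard numerical practice [16]. A small discarded weight does not by itself justify this step, because the truncated tensor might acquire a different leading fixed point. The next lemma, proved in Appendix B, excludes this.

**Lemma 3.** *Suppose $\|\mathcal E^m(\sigma)-\rho\|_1\le\eta$ for all states $\sigma$, with $\rho$ stationary. Let $P$ be a projector of rank at most $\chi$ that commutes with $\rho$, with $P\rho P\ge pP$, $p>0$, and $\operatorname{tr}\rho(1-P)\le\delta$. Put $g=1/(8m^2)$, and assume $\eta\le\sqrt p/4$ and $\sqrt\delta\le g/40$. Then there is a USC with $N_q\le\log_2\chi+2$, channel $\mathcal E'$ and stationary state $\rho'$ such that:*

*(a) Its $n$-site marginals are within $C(n+m^2)\sqrt\delta$ of the original ones in trace norm.*

*(b) $\|\mathcal E'^N(\sigma)-\rho'\|_1\le2(8/g)^{4\chi^2}(1-g/4)^N$ for all $N$ and all states $\sigma$.*

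*(c) It has a left cell for which Eq. (1) is exact, $\lambda=1$ is simple and $|l\rangle=|r\rangle$. All other eigenvalues of $T$ have modulus at most $1-g/2$.*

Lemmas 1 and 3 control finite windows. Our last lemma, proved in Appendix C, turns this into a fidelity bound at all lengths.

**Lemma 4.** *Let $\eta\le c$ and $N\ge vt+\log(1/\eta)+C$. Suppose that, for every initial bond state, the marginal of a USC on the emitted sites $N+1,\dots,4N$ is within $\eta$ of that of $\omega_t$ in trace norm. Then the USC is $C\sqrt\eta$-accurate.*

## III. Results

### A. Layered cells and layered environments

We use one result on gate synthesis, due to Murota, Dai and Koczor [17]. For a static nearest-neighbor Hamiltonian with bounded terms on $n$ qubits and $\tau\ge1$, the unitary $e^{-iH\tau}$ is within $\eta$ in operator norm of an ancilla-free product formula of depth $\tau\,\mathrm{polylog}(n\tau/\eta)$. Only our gate and layer counts depend on it. Fixed-order product formulas [18] give the same statements with each polylogarithm replaced by an arbitrarily small power of $t/\epsilon$.

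**Theorem 1.** *For every $H$ there is a well-conditioned pair of $\epsilon$-accurate USCs with $N_q=O(t+L)$. If $H$ is static, the cells can be layered with*
$$M_U=\mathrm{polylog}(t/\epsilon),$$
*and both environments are within $\epsilon$ of a state prepared by*
$$M_E=t\,\mathrm{polylog}(t/\epsilon)$$
*layers.*

*Proof.* Take $\Lambda=3\log(t/\epsilon)+C$, with $C$ so large that $\gamma$ is at most a sufficiently small multiple of $\epsilon^2$. Lemma 1(b) and Lemma 4, with $N=m$ and $\eta=c\epsilon^2$, give $\epsilon$-accuracy. The left circuit is treated by reflection.

By Lemma 1(c), $T^m$ has one simple eigenvalue within $\gamma$ of 1, and its other eigenvalues have modulus at most $\gamma$. Its leading eigenvectors are those of $T$ and lie within $O(\gamma)$ of $|\Delta\rangle$. Hence $T$ has relative gap at least $c/m$, and
$$\lambda=\langle l|T|\Delta\rangle/\langle l|\Delta\rangle=1+O(\gamma).$$
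Together with the last part of Lemma 1(c), this shows that the pair is well conditioned.

For static $H$, each $V^{(k)}$ consists of two evolutions on $O(\Lambda)$ sites for a time at most $\Lambda$. It can be synthesized to error $e^{-\Lambda}$ in depth $\mathrm{poly}(\Lambda)$, and all the blocks run in parallel. Synthesizing each slice of $\Delta_{1,0}$ to the same error takes total depth $t\,\mathrm{poly}(\Lambda)$. ∎

The cell thus has $t\,\mathrm{polylog}(t/\epsilon)$ parameters, and the environments have $t^2\,\mathrm{polylog}(t/\epsilon)$. For these circuits, this answers the environment question of Ref. [3] up to a polylogarithmic factor.

### B. Optimal width

**Theorem 2.** *For every $H$, static or driven, there is a well-conditioned pair of $\epsilon$-accurate USCs with*
$$N_q\le C\big(t+\sqrt{\log(1/\epsilon)}\big).$$
*Let $H$ be static and fix $\alpha>0$. With $C$ depending on $\alpha$, the cells can also be chosen to have $t\,\mathrm{polylog}(t/\epsilon)+O(\epsilon^{-\alpha})$ nearest-neighbor gates. The environments then need $t^2\,\mathrm{polylog}(t/\epsilon)+O(\epsilon^{-\alpha})$ gates at error $\epsilon$.*

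*Proof.* Fix a small constant $\beta>0$. If $t\ge\beta L$, Theorem 1 suffices. Otherwise $1\le t<\beta L$, so $L$ is as large as we need.

Start from the circuit (3) with $\Lambda=9L$. Then $m=O(L)$ and $\gamma\le\epsilon^8/2$. The state $|\Delta\rangle$ results from a nearest-neighbor evolution of duration $t$. By Lemma 2, $\rho_\Delta$ has weight at most $\epsilon^8$ outside its $\chi$ leading eigenvectors, where
$$\chi\le e^{8t+C\sqrt L}\le\epsilon^{-1/4}.$$
Lemma 1(a) gives $\|\rho-\rho_\Delta\|_1\le\gamma$. It also gives the first hypothesis of Lemma 3, with $\eta=\epsilon^8$.

Among the $\chi$ leading eigenvectors of $\rho$, let $P$ keep those with eigenvalue at least $p=\epsilon^9$. The discarded weight is at most $\epsilon^8+\gamma+\chi p\le3\epsilon^8$. Since $g\ge c/L^2$, Lemma 3 applies. It gives a USC of the claimed width.

Put $N=\lceil1/\epsilon\rceil$. Because $\chi^2\le\epsilon^{-1/2}$, the bound in Lemma 3(b) is below $\epsilon^3$. By Lemmas 3(a) and 1(b), the stationary marginal on $3N$ sites is within $O(\epsilon^3)$ of the exact one. Lemma 4 now gives accuracy $O(\epsilon^{3/2})\le\epsilon$. Lemma 3(c) supplies a left cell for the same state and shows that the pair is well conditioned.

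Finally, any unitary on $N_q$ qubits and any state on $2N_q-2$ qubits can be built from $O(N_q4^{N_q})=O(\chi^3)$ nearest-neighbor gates [19]. We have $\chi^3\le e^{(24\beta+C\sqrt\beta)L}\le\epsilon^{-\alpha}$ once $\beta$ is small in terms of $\alpha$. ∎

Both terms in the width are necessary.

**Theorem 3.** *There is $\epsilon_0>0$ such that the following hold for all $t\ge1$ and $\epsilon\le\epsilon_0$.*

*(a) For $H_0=\frac12\sum_j(X_jY_{j+1}+Y_jX_{j+1})$, every $\epsilon$-accurate USC has $N_q\ge ct$. Its cell needs at least $ct-1$ nearest-neighbor gates.*

*(b) For the static Hamiltonian $H_0/(4t)$, every $\epsilon$-accurate USC has $N_q\ge c\sqrt{L/\log L}$.*

*(c) For some driven $H$, every $\epsilon$-accurate USC has $N_q\ge c\sqrt L$.*

We prove this in Appendix D. Part (a) is a per-site counterpart of the entropy bound of Ref. [20]. Together, Theorems 2 and 3 show that the worst-case width is
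$$N_q=\Theta\big(t+\sqrt{\log(1/\epsilon)}\big).$$
At fixed $\epsilon\le\epsilon_0$, the gate count of the cell is also optimal up to a factor $\mathrm{polylog}\,t$.

### C. Propagators of finite chains

Lemma 2 also improves the bounds for matrix-product operators (MPOs).

**Theorem 4.** *Let $U$ be the evolution for time $t$ of $n$ qubits under nearest-neighbor terms of norm at most 1, with arbitrary dependence on position and time. Then $U$ is within $\epsilon$ in operator norm of an MPO of bond dimension*
$$\exp\Big[C\big(t+\sqrt{\log(n/\epsilon)}\big)\Big].$$

*Proof.* Alternate the two forms of the patching bound (A2), as in Ref. [5]. This approximates $U$ to error $\epsilon/2$ by three layers. Each layer consists of evolutions, or their inverses, on disjoint blocks of $n'=O(t+\log(n/\epsilon))$ sites.

The normalized vectorization of a block evolution is the evolution of a product of Bell pairs. Lemma 2 applies to it with $d=4$ and $J=4$. If every cut of a state has discarded weight at most $\delta$ at rank $\chi$, some MPS of bond dimension $\chi$ approximates it with squared error at most $2n'\delta$ [21, Lemma 1].

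The resulting MPO has operator-norm error at most $2^{n'/2}\sqrt{2n'\delta}$. This is below $\epsilon/(Cn)$ for $\log(1/\delta)=O(t+\log(n/\epsilon))$, and then $\log\chi=O(t+\sqrt{\log(n/\epsilon)})$. The product of the three layers has bond dimension at most $\chi^3$ and total error at most $\epsilon$. ∎

Grouping sites extends Theorem 4 to any fixed interaction range and local dimension. There is no conflict with the $L^{2/3}$ lower bound of Ref. [8], whose interactions have unbounded range. Theorem 4 shows that this feature of their example is essential.

## IV. Discussion

We have determined, up to a constant factor, how many qubits a uniform sequential circuit needs for a time-evolved nearest-neighbor chain. At high precision this is much less than the width of the light cone. For instance, by Eq. (2), one can sample $n$ consecutive sites of the infinite chain to constant total error with $O(t+\sqrt{\log n})$ qubits, measuring and reusing each emitted qubit.

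Several questions remain. For static Hamiltonians, our upper and lower bounds differ by a factor $\sqrt{\log\log(1/\epsilon)}$ in the precision term. At optimal width, our gate count contains $\epsilon^{-\alpha}$, and we do not know whether a polylogarithm is possible there. Theorem 4 is an existence statement, whereas Ref. [8] also constructs its static MPO in time polynomial in its size.

Our circuits come from product formulas and linear algebra, without variational optimization. We have not shown that the gradient method of Ref. [3] finds them, or that $M_U=1$ suffices. They could serve as starting points for that method, since their environments are known and their transfer matrices are gapped.

## Appendix A: Transfer matrix of the light-cone circuit

We use two standard locality bounds [4,5,22]. They hold for any nearest-neighbor Hamiltonian with terms of norm at most 1, uniform or not, evolved for a time $\tau$. Let $U_I$ be the evolution under the terms inside $I$. If $O$ is supported on an interval and $I$ contains all sites within distance $r$ of it, then
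$$\|U^\dagger OU-U_I^\dagger OU_I\|\le Ce^{v\tau-r}\|O\|.\tag{A1}$$
The same holds for $UOU^\dagger$. For $x\le x'\le y'\le y$,
$$\|U_{[x,y]}-U_{[x',y]}U_{[x',y']}^\dagger U_{[x,y']}\|\le Ce^{v\tau-(y'-x')}.\tag{A2}$$
The same holds with the three factors in reverse order. The tails for nearest-neighbor terms decay factorially, so the decay rate can be set to 1 with an absolute constant $v$.

*Proof of Lemma 1.* By (A2), extending slice $k$ of $\Delta_{x,y}$ by one site on the right multiplies it on the left by $V^{(k)}$, up to an error $Ce^{-\Lambda}$. The later slices of $\Delta_{x,y}$ end at or before site $y+b_{k+1}$, so they commute with $V^{(k)}$. With $\zeta=CSe^{-\Lambda}$, we obtain
$$\|\Delta_{x,y+1}-U_{\rm R}\Delta_{x,y}\|\le\zeta,\qquad\|\Delta_{x-1,y}-U_{\rm L}\Delta_{x,y}\|\le\zeta.\tag{A3}$$
Perturbing each $V^{(k)}$ by $e^{-\Lambda}$ changes only the constant. Let $\mathcal U_{\rm R}$ and $\mathcal U_{\rm L}$ be the products of the cells that emit sites $1,\dots,n$. Iterating (A3) gives
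$$\|\mathcal U_{\rm R}-\Delta_{1,n}\Delta_{1,0}^\dagger\|\le n\zeta,\qquad\|\mathcal U_{\rm L}-\Delta_{1,n}\Delta_{n+1,n}^\dagger\|\le n\zeta.\tag{A4}$$

Start with any bond state on $[1,b]$ and zeros elsewhere. By (A4), the output of $\mathcal U_{\rm R}$ is within $2n\zeta$ of $\Delta_{1,n}$ applied to a state with zeros outside $[1-b,b]$. Consider an observable to the right of site $m=4b$. Since $b\ge vt+\Lambda$, (A1) with $r=2b$ lets us replace that input by the all-zero state, at a cost $Ce^{-\Lambda}$.

For (a), take $n=m$. The new bond state is then within $O(m\zeta)$ of the marginal of $\Delta_{1,m}|0\rangle$ on $[m+1,m+b]$. This vector is within $m\zeta$ of $\mathcal U_{\rm L}\Delta_{m+1,m}|0\rangle$. Since $\mathcal U_{\rm L}$ does not act to the right of $m$, the latter has marginal $\rho_\Delta$. For $\gamma<1$, part (a) also makes $\mathcal E^m$ a strict contraction on differences of states, so $\rho$ is unique.

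For (b), run $2m+n$ cells. The Hamiltonian generating $\Delta_{1,2m+n}$ agrees with $H$ within distance $2b$ of $[m+1,m+n]$. Hence (A1) gives the claim.

For (c), note that all left cells in $T^m$ can be moved before all inverse right cells, because the cells exchanged have disjoint supports. Thus
$$T^m=\langle0|_{[b+1,m+b]}\;\mathcal U_{\rm R}^\dagger\mathcal U_{\rm L}\;|0\rangle_{[1-b,m-b]}.$$
By (A4), the middle factor is within $2m\zeta$ of $\Delta_{1,0}\Delta_{m+1,m}^\dagger$. These two unitaries have disjoint supports, and substituting them gives exactly $|\Delta\rangle\langle\Delta|$.

Finally, both $U_{\rm L}|0,\Delta\rangle$ and $U_{\rm R}|\Delta,0\rangle$ are within $\zeta$ of $\Delta_{1,1}|0\rangle$. This bounds $\|T|\Delta\rangle-|\Delta\rangle\|$. Adding $m$ cells on each side does not touch site 1 and produces $\Delta_{1-m,1+m}|0\rangle$ to error $2m\zeta$. The last claim follows from (A1). ∎

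## Appendix B: Stability of the truncation

We prove Lemma 3. The idea is to bound a numerical range, since that bound, unlike a spectral gap, is inherited by compressions.

### 1. The gap

Give bond operators the semidefinite inner product $\langle Z,Z'\rangle=\operatorname{tr}\rho Z^\dagger Z'$. The adjoint channel $\mathcal E^*$ is a contraction in $\|\cdot\|_\rho$, by the Kadison–Schwarz inequality and stationarity.

The operators $Z=PZP$ form a Hilbert space $\mathcal K$, on which $\|Z\|\le\|Z\|_\rho/\sqrt p$. Since $P$ commutes with $\rho$, the map $Z\mapsto PZP$ is the orthogonal projection onto $\mathcal K$. With $k_i=PK_iP$, the compression of $\mathcal E^*$ to $\mathcal K$ is
$$\mathcal M(Z)=\sum_ik_i^\dagger Zk_i.$$

Let $u=P/\|P\|_\rho$, and let $Z\in\mathcal K$ be a unit vector orthogonal to $u$. Then $\operatorname{tr}\rho Z=0$, so $|\operatorname{tr}\sigma\mathcal E^{*m}(Z)|\le\eta/\sqrt p$ for all states $\sigma$. Hence $\|\mathcal E^{*m}Z\|\le2\eta/\sqrt p\le1/2$. For a suitable phase $\theta$,
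$$\tfrac12\le\|Z-e^{im\theta}\mathcal E^{*m}Z\|_\rho\le m\|Z-e^{i\theta}\mathcal E^*Z\|_\rho\le m\sqrt{2-2|\langle Z,\mathcal MZ\rangle|}.$$
The compression $\mathcal M_\perp$ of $\mathcal M$ to $u^\perp$ therefore has numerical radius at most $1-g$.

Next,
$$\langle P,\mathcal MP\rangle=\operatorname{tr}\rho P-\operatorname{tr}\big[\rho(1-P)\mathcal E^*(P)\big]\ge1-2\delta.$$
As $\mathcal M$ is a contraction, both $\mathcal M$ and its Hilbert-space adjoint move $u$ by at most $2\sqrt\delta$. So $\mathcal M$ is within $\kappa=4\sqrt\delta\le g/10$ of $1\oplus\mathcal M_\perp$.

The resolvent of $1\oplus\mathcal M_\perp$ is bounded by the inverse distance to $\{1\}\cup\{|z|\le1-g\}$. It follows that $\mathcal M$ has one simple eigenvalue $\lambda_0$ within $\kappa$ of 1, and that all others have modulus at most $1-g+\kappa$. Integrating the resolvent over $|z-1|=g/2$ shows that the spectral projector $\Pi$ of $\lambda_0$ obeys
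$$\|\Pi-|u\rangle\langle u|\|\le C\kappa/g.\tag{B1}$$

### 2. Restoring the isometry

The map $\mathcal M$ is positive, so its spectral radius is an eigenvalue with an eigenvector $Y\ge0$ [23]. That eigenvalue must be $\lambda_0$. From $\mathcal M(Y)=\lambda_0Y$, each $k_i$ preserves $\ker Y$. On the support of $Y$, define
$$K_i'=\lambda_0^{-1/2}Y^{1/2}k_iY^{-1/2}.$$
Then $\sum_iK_i'^\dagger K_i'=1$ and $K_i'Y^{1/2}=\lambda_0^{-1/2}Y^{1/2}k_i$. The injection $Z\mapsto Y^{1/2}ZY^{1/2}$ therefore intertwines $\mathcal E'^*$ with $\mathcal M/\lambda_0$. So 1 is a simple eigenvalue of $\mathcal E'$, and all others have modulus at most $1-g/2$.

Restrict the $K_i'$ to the support of the stationary state $\rho'$, which they preserve. Call its dimension $D\le\chi$. Padding to a power of two adds fewer than $D$ basis vectors. Map these isometrically into the complement of the range of the isometry in $\mathbb C^2\otimes\mathbb C^D$. This adds only zero eigenvalues and leaves the physical state $\omega'$ unchanged.

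### 3. Marginals

Let $W_n$ and $w_n$ be the $n$-step maps built from $K_i$ and $k_i$. For an $n$-site operator with $\|O\|\le1$, put $\mathcal M_O(Z)=w_n^\dagger(O\otimes Z)w_n$. Since $\sum_ik_i\rho k_i^\dagger\le\rho$,
$$\|\mathcal M_OZ\|_\rho\le\|(1\otimes Z)w_n\sqrt\rho\|_2\le\|Z\|_\rho.$$
The intertwining relation gives $\omega'(O)\,Y=\lambda_0^{-n}\,\Pi\mathcal M_O(Y)$. Equivalently, $\omega'(O)=\lambda_0^{-n}\operatorname{Tr}_{\mathcal K}(\Pi\mathcal M_O)$.

We may assume $n\kappa\le1$, as (a) is trivial otherwise. The difference in (B1) has rank at most two, so
$$\omega'(O)=\operatorname{tr}\big[\rho\,w_n^\dagger(O\otimes1)w_n\big]+O(n\kappa+\kappa/g).$$
Removing the $n+1$ projectors one at a time and using stationarity gives $\|(W_n-w_n)\sqrt\rho\|_2\le(n+1)\sqrt\delta$. This proves (a).

### 4. Mixing and environments

On traceless matrices, $\mathcal E'$ is a trace-norm contraction with fewer than $4\chi^2$ eigenvalues $\lambda_i$, counted with multiplicity. Each has $|\lambda_i|\le1-g/2$. The Cayley–Hamilton theorem gives
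$$(z-\mathcal E')^{-1}=\sum_k\frac{\prod_{i<k}(\mathcal E'-\lambda_i)}{\prod_{i\le k}(z-\lambda_i)}.$$
On $|z|=1-g/4$, this has norm at most $(8/g)^{4\chi^2}$. Cauchy's formula for $\mathcal E'^N$ proves (b).

For (c), work first in dimension $D$. Put $B_i=(K_i')^{\mathsf T}$, $\Gamma=(\rho'^{\mathsf T})^{1/2}$ and $A_i=\Gamma B_i\Gamma^{-1}$. Stationarity gives $\sum_iA_i^\dagger A_i=1$, so the $A_i$ define a left cell for the same state.

View a vector on two bond registers as a matrix $X$. Then $T(X)=\sum_iA_iXB_i^\dagger$. The substitution $X=\Gamma Z^{\mathsf T}$ shows that $T$ is similar to $\mathcal E'^*$ and that $T\Gamma=\Gamma$. Padding both cells as above preserves this fixed point and the nonzero spectrum.

A fixed vector of a contraction is also fixed by its adjoint, so $l=r=\Gamma$. Finally, $A_i\Gamma=\Gamma B_i$ makes Eq. (1) equal to $\omega'(O)$. ∎

## Appendix C: From local error to fidelity per site

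We prove Lemma 4 by an induction modeled on the Lovász local lemma. Let $U=U_I$ for a large finite interval $I$. All bounds will be independent of $I$. Let $\varphi$ purify the marginal of $\omega$ on $I$, and put $\psi=U^\dagger\varphi$.

Divide the chain into blocks of $N$ sites. By the choice of $N$, the errors in (A1) and (A2) across $r\ge1$ blocks are at most $\eta^r$. Let $\pi_i$ project blocks $1,\dots,i$ onto zeros, with $\pi_i=1$ for $i\le0$. Define
$$z_i=\|\pi_i\psi\|,\qquad\|\xi\|_{(j)}=\sum_{r\ge0}4^{-r}\|\pi_{j-r}\xi\|.$$

Suppose that, for every $r\ge0$, an operator $G$ is within $\eta^{r+1}$ of an operator $G_r$ supported in blocks $>j-r$. We claim that
$$\|G\xi\|_{(j)}\le(\|G\|+C\eta)\|\xi\|_{(j)}.\tag{C1}$$
Writing $G=G_s+\sum_{r>s}(G_r-G_{r-1})$ and commuting the projectors through gives
$$\|\pi_{j-s}G\xi\|\le(\|G\|+\eta)\|\pi_{j-s}\xi\|+\sum_{r>s}2\eta^r\|\pi_{j-r}\xi\|.$$
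Multiply by $4^{-s}$, sum over $s$, and use $\eta^r\le4\eta\,4^{-r}$ for $r\ge1$. This proves (C1).

Fix $i\ge0$ and put $j=i-3$. Let $q$ project block $i+1$ onto its nonzero basis states. Let $B$ consist of blocks $j+3,j+4,j+5$, and put $Q=U_BqU_B^\dagger$. By (A1), $\omega_t(Q)\le\eta$. Also, $q-U^\dagger QU$ has norm at most $\eta$ and satisfies the hypothesis of (C1). Therefore
$$\|q\psi\|_{(j)}\le\|U^\dagger Q\varphi\|_{(j)}+C\eta\|\psi\|_{(j)}.\tag{C2}$$

Let $X$ be supported in blocks $\le j+1$. Conditioning on $X^\dagger X$ changes only the bond state that enters block $j+2$. The hypothesis of the lemma thus gives
$$\|XQ\varphi\|^2=\omega(X^\dagger XQ)\le2\eta\|X\varphi\|^2.\tag{C3}$$

Let $U_-$ be the evolution on the part of $I$ in blocks $\le j+1$. By (A2), both $U^\dagger U_-$ and its inverse satisfy the hypothesis of (C1). Using (C3) with $X=\pi_{j-r}U_-^\dagger$, we find
$$\|U^\dagger Q\varphi\|_{(j)}\le2\|U_-^\dagger Q\varphi\|_{(j)}\le2\sqrt{2\eta}\,\|U_-^\dagger\varphi\|_{(j)}\le4\sqrt{2\eta}\,\|\psi\|_{(j)}.$$
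Combining this with (C2) gives
$$z_i-z_{i+1}\le\|\pi_iq\psi\|\le C\sqrt\eta\sum_{r\ge0}4^{-r}z_{i-3-r}.$$

Assume inductively that $z_k\ge z_{k-1}/2$ for all $k\le i$, which holds for $i=0$. The sum is then at most $16z_i$, so $z_{i+1}\ge(1-16C\sqrt\eta)z_i$. For small $\eta$ this continues the induction.

Since $n$ blocks contain at least $n$ sites, letting $I$ grow gives $\mathcal F_n\ge(1-32C\sqrt\eta)^n$. ∎

## Appendix D: Lower bounds

We prove Theorem 3 using two properties of an MPS of bond dimension $\chi=2^{N_q-1}$:

- Every finite marginal is a mixture of vectors of Schmidt rank at most $\chi$ across a given cut.
- If the operators $A_u$ and $B_{u'}$ lie on opposite sides of a cut, the matrix $\omega(A_uB_{u'})$ has rank at most $\chi^2$.

We always cut between sites 0 and 1.

Define Majorana operators $a_j=(\prod_{i<j}Z_i)X_j$ and $\bar a_j=(\prod_{i<j}Z_i)Y_j$. Then
$$H_0=\frac i2\sum_j(a_ja_{j+1}-\bar a_j\bar a_{j+1}).$$
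The Heisenberg equation is $\dot a_j=a_{j+1}-a_{j-1}$, with the opposite sign for $\bar a_j$. The evolved state is therefore Gaussian, with
$$\langle a_ja_k\rangle=\langle\bar a_j\bar a_k\rangle=\delta_{jk},\qquad\langle a_j\bar a_k\rangle=iJ_{k-j}(4t),\tag{D1}$$
where $J_n$ is the Bessel function.

### 1. Linear growth in time

Let $r=\lceil C_1t\rceil$ with $C_1$ large. Two uses of (A2) show that $U$ is within $Ce^{vt-r}$ of $U_{[1-r,r]}$ followed by unitaries on the two half-chains. Let $p_*$ be the largest squared Schmidt coefficient of $\phi=U_{[1-r,r]}|0\rangle$.

The projector $|\phi\rangle\langle\phi|\otimes1$ has expectation at most $p_*$ in a product vector. By the Cauchy–Schwarz inequality, its expectation is at most $\chi p_*$ in a vector of Schmidt rank $\chi$. Hence
$$\mathcal F_{2r}\le\chi p_*+Ce^{vt-r}.\tag{D2}$$

The Majorana covariance matrix of the pure Gaussian state $\phi$ is orthogonal. Let $\Omega$ be its block across the cut. The left marginal is a product of modes with weights $(1\pm\nu_i)/2$, where $0\le\nu_i\le1$ and $\|\Omega\|_2^2=2\sum_i(1-\nu_i^2)$. Thus
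$$p_*=\prod_i\frac{1+\nu_i}2\le e^{-\|\Omega\|_2^2/8}.$$

Put $x=4t$. By Parseval's identity for $e^{ix\sin\theta}$, the distribution $J_n(x)^2$ on $\mathbb Z$ has second moment $x^2/2$ and fourth moment $3x^4/8+x^2/2$. Hölder's inequality then gives $\sum_{n\ge1}nJ_n(x)^2\ge x/6$. The terms with $n>r/2$ contribute at most $x^2/(2r)$.

Exactly $n$ pairs of sites at distance $n$ straddle the cut. By (D1) and (A1),
$$\|\Omega\|_2^2\ge\frac{2t}3-\frac{8t^2}r-Cr^2e^{vt-r/2}\ge\frac t2.$$
So (D2) gives $(1-\epsilon)^{2r}\le(\chi+1)e^{-t/16}$. For small $\epsilon_0$, it follows that $\chi+1\ge e^{t/32}$.

If the cell has $G$ nearest-neighbor gates, exactly $G$ gates of the whole circuit cross each bond. The same argument then holds with $4^G$ in place of $\chi$. This proves (a).

### 2. Precision for a static Hamiltonian

For $H_0/(4t)$, the Bessel argument in (D1) is 1. The evolution is that of $H_0$ for time $1/4$, so Eq. (2) holds with $t$ replaced by 1.

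Let $M_{ik}=J_{i+k+1}(1)$ for $0\le i,k<w$. For subsets $u,u'\subseteq\{0,\dots,w-1\}$ of even size, put $A_u=\prod_{i\in u}a_{-i}$ and $B_{u'}=\prod_{k\in u'}\bar a_{k+1}$. These are Pauli strings on opposite sides of the cut.

By Wick's theorem, $\omega_t(A_uB_{u'})$ is the direct sum of the even exterior powers of $M$, up to a phase for each summand. This matrix has size $2^{w-1}$. Since $M$ is a submatrix of an orthogonal matrix, $\|M\|\le1$. Every singular value of the direct sum is therefore at least $|\det M|$.

To bound the determinant, reverse the columns of $M$ and write
$$J_{w+i-k}(1)=\sum_{n\ge0}(-1)^{n-i}f_{n-i}\,f_{n+w-k},$$
where $f_n=2^{-n}/n!$ for $n\ge0$ and $f_n=0$ otherwise. The Cauchy–Binet and hook-length formulas give, as in Gessel's identity [24],
$$\pm\det M=\sum_\mu\frac{(-1)^{|\mu|}\,2^{-w^2-2|\mu|}}{\mathsf h(\mu)\,\mathsf h(\mu+w^w)}.$$
Here $\mu$ runs over partitions with at most $w$ rows, $w^w$ is the square partition, and $\mathsf h$ is the product of hook lengths.

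Comparing hooks cell by cell gives $\mathsf h(\mu+w^w)\ge\mathsf h(\mu)\mathsf h(w^w)$. Also $\sum_{|\mu|=n}\mathsf h(\mu)^{-2}=1/n!$. The nonempty partitions thus contribute at most $e^{1/4}-1<1/2$ times the leading term. Since $\mathsf h(w^w)\le(2w)^{w^2}$,
$$|\det M|\ge\tfrac12(4w)^{-w^2}.$$

For $w=\lfloor c\sqrt{L/\log L}\rfloor$, this exceeds $e^{-L/4}$. By Eq. (2), the matrix $\omega(A_uB_{u'})$ differs from the exact one by at most $C2^w\sqrt{\epsilon L}<e^{-L/4}$ in norm. It is therefore invertible, and $\chi^2\ge2^{w-1}$. This proves (b).

### 3. Precision for a driven Hamiltonian

Rapid driving was used to amplify rank in Ref. [8]. Here we achieve this with translation-invariant nearest-neighbor pulses. Put $w=\lfloor\sqrt L/10\rfloor$ and $k=2w+1$, and define
$$G_*=\sum_jX_jX_{j+1},\qquad G_0=\sum_jY_jX_{j+1},\qquad G_1=\sum_jZ_jX_{j+1}.$$
For $z\in\{0,1\}^{2w}$, let $D_z=[G_{z_{2w}},\dots[G_{z_1},G_*]\dots]$.

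Each commutator lengthens a Pauli string by at most one site. A string of maximal length has $X$ at both ends, so it can be lengthened only to the right. By induction, the strings of maximal length $2w+2$ in $D_z$ are the translates of $XP_1\cdots P_{2w}X$. Here $P_i=Z$ if $z_i=0$ and $P_i=Y$ if $z_i=1$. Their coefficients have modulus $4^w$.

Starting from $E=e^{-i\theta G_*}$, replace $E$ by $e^{-i\theta G_{z_i}}Ee^{i\theta G_{z_i}}E^{-1}$ for $i=1,\dots,2w$. This uses at most $2^{2w+2}$ pulses. On any finite chain, the result is $1+(-i\theta)^kD_z+O(\theta^{k+1})$.

Concatenate these sequences over all $z=uu$ with $u\in\{0,1\}^w$. Give each pulse duration $\tau=2^{-3w-2}$ and strength $\pm x$, with $x\in[-1,1]$, so that $\theta=x\tau$. The total duration is at most 1, and we switch the Hamiltonian off afterwards. We obtain a family of allowed drives with
$$U(x)=1+(-ix\tau)^k\sum_uD_{uu}+O(x^{k+1}).$$

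On the $w+1$ sites to either side of the cut, take $A_u=|0\cdots0\rangle\langle1u|$ and $B_{u'}=|0\cdots0\rangle\langle u'1|$. Let $M(x)$ be the matrix of exact expectations of $A_uB_{u'}$. These operators annihilate $|0\rangle$, and only a string of maximal length can flip both end sites. So the $x^k$ coefficient of $M(x)$, on any finite chain containing these sites, is diagonal. Its entries have modulus
$$4^w\tau^k\ge2^{-15w^2}\ge e^{-L/9}.\tag{D3}$$

By (A1), restricting to $n=O(L)$ sites changes each entry of $M(x)$ by at most $\epsilon$. The order-$j$ Dyson term is then bounded by $(2n)^j/j!$. Hence $M(x)$ is entrywise within $2\epsilon$, on $[-1,1]$, of a polynomial of degree $K=O(L)$ with the same $x^k$ coefficient.

That coefficient is a linear combination of the values of the polynomial at $K+1$ Chebyshev nodes. The weights have total modulus at most $CK^{2k+1}$. This follows from the $O(K)$ bound on the Lebesgue constant and $k$ uses of Markov's inequality $\|f'\|_\infty\le K^2\|f\|_\infty$.

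Suppose that the drive at each node has an $\epsilon$-accurate USC of bond dimension at most $\chi$. Apply Eq. (2) with duration 1. The diagonal matrix in (D3) is then within
$$C\,2^wK^{2k+1}\sqrt{\epsilon L}=e^{-L/2+O(\sqrt L\log L)}$$
in norm of a matrix of rank at most $(K+1)\chi^2$. For large $L$, this distance is below $e^{-L/9}$, so $(K+1)\chi^2\ge2^w$. At least one of these drives therefore needs $N_q\ge c\sqrt L$. This proves (c). ∎
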